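\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[lmargin=1.25in,rmargin=1.25in,tmargin=1in,bmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\zz}{\mathcal Z}
\newcommand{\az}{\mathcal A(\zz)}
\newcommand{\bdy}{\partial}
\newcommand{\cfhat}{\widehat{\mathit{CF}}}
\newcommand{\hfhat}{\widehat{\mathit{HF}}}
\newcommand{\cfdhat}{\widehat{\mathit{CFD}}}
\newcommand{\cfahat}{\widehat{\mathit{CFA}}}
\newcommand{\cfdahat}{\widehat{\mathit{CFDA}}}
\newcommand{\sfh}{\mathit{SFH}}
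\newcommand{\bsum}{\mathbin{\natural}}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rank}{rank}

\title[The boundary kernel in bordered Floer homology]{The boundary kernel in bordered Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petkova showed that the Euler characteristic of the bordered Floer module $\cfdhat(Y)$ recovers the rational kernel of $H_1(\bdy Y)\to H_1(Y)$ when $H_1(Y,\bdy Y)$ is finite, and that it vanishes otherwise. We study how much of the kernel the module itself determines. For every $Y$, its ungraded homotopy type determines the integral kernel up to finitely many possibilities, and it determines the kernel on fundamental groups exactly. Under Petkova's hypothesis it determines the rational kernel, with no use of gradings. This hypothesis cannot be removed: in every genus, we construct arbitrarily many bordered manifolds with homotopy equivalent $\Z/2$-graded modules and pairwise distinct rational kernels.
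\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology, introduced by Ozsv\'ath and Szab\'o, assigns to a closed $3$-manifold $Q$ a vector space $\hfhat(Q)$ over $\F=\Z/2$. Its Euler characteristic is the order of $H_1(Q)$ if this group is finite, and is zero otherwise. Lipshitz, Ozsv\'ath and Thurston \cite{LOT} extended the theory to manifolds with boundary. A pointed matched circle $\zz$ describes a closed surface $F$ of genus $k\geq 1$ and gives a differential algebra $\az$. A bordered $3$-manifold $Y$, that is, one whose boundary is identified with $F$, gives a type $D$ structure $\cfdhat(Y)$ over this algebra.

Petkova \cite{Pet} defined a $\Z/2$ grading on these objects, identified the resulting Grothendieck group with $\Lambda^*H_1(F)$, and computed the class of $\cfdhat(Y)$. To state her result, set
$$L(Y)=\ker\big(i_*:H_1(F)\to H_1(Y)\big),\qquad b(Y)=\rank H_1(Y,\bdy Y)=b_1(Y)-k.$$
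The \emph{rational kernel} $L_\Q(Y)=L(Y)\otimes\Q$ is a Lagrangian subspace of $H_1(F;\Q)$. Choose a basis $\ell_1,\dots,\ell_k$ of $L(Y)$ and put
$$\omega(Y)=|\Tors H_1(Y,\bdy Y)|\cdot \ell_1\wedge\dots\wedge\ell_k\in\Lambda^kH_1(F).$$
This element is nonzero and is well defined up to sign. Then \cite[Theorem 4]{Pet} says that
\begin{equation}\label{eq:pet}
[\cfdhat(Y)]=\begin{cases}\pm\,\omega(Y)&\text{if } b(Y)=0,\\ 0&\text{if } b(Y)>0.\end{cases}
\end{equation}
So the $\Z/2$-graded module determines $L_\Q(Y)$ when $b(Y)=0$.

Formula \eqref{eq:pet} has been extended to cobordisms by Hom, Lidman and Watson \cite{HLW}, and to sutured cobordisms by Manion and Rutter \cite{MR}. These extensions also recover the kernel only under a finiteness hypothesis on relative homology. Manion and Rutter further refine the Euler characteristic by $\mathrm{spin}^c$ structures and relate it to the Alexander functor of Florens and Massuyeau. That refinement takes the map $i_*$ as part of its input. The same is true of the full grading of \cite{LOT}, which is by cosets of a group whose image in $H_1(F)$ is $L(Y)$.

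It is natural to expect that the second line of \eqref{eq:pet} is a defect of the Euler characteristic, and that $\cfdhat(Y)$ determines $L_\Q(Y)$ for every $Y$. We show that this is true up to finite ambiguity, and that the ambiguity can be arbitrarily large. Throughout, $N\simeq N'$ means that $N$ and $N'$ are homotopy equivalent as \emph{ungraded} type $D$ structures.

When $b(Y)=0$, formula \eqref{eq:pet} bounds $\omega(Y)$ by the number of generators of $\cfdhat(Y)$. Our first result is that such a bound holds with no hypothesis.

\begin{theorem}\label{thm:finite}
Fix $\zz$ and a norm on $\Lambda^kH_1(F;\R)$. There is a constant $C$ such that if $\cfdhat(Y)\simeq N$ and $N$ has $r$ generators, then
$$\|\omega(Y)\|\leq Cr.$$
In particular, for each $N$ only finitely many subgroups of $H_1(F)$ occur as $L(Y)$ with $\cfdhat(Y)\simeq N$.
\end{theorem}

Under Petkova's hypothesis the rational kernel is unique, even after the grading is forgotten.

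\begin{theorem}\label{thm:unique}
If $\cfdhat(Y_1)\simeq\cfdhat(Y_2)$ and $b(Y_1)=0$, then $L_\Q(Y_1)=L_\Q(Y_2)$.
\end{theorem}

For $k=1$ this follows directly from the immersed curves of Hanselman, Rasmussen and Watson \cite{HRW}, and we reduce the general case to that one. Our main result is that both theorems are sharp.

\begin{theorem}\label{thm:main}
For every $\zz$ and all integers $b\geq 1$ and $m\geq 1$, there are bordered $3$-manifolds $Y_1,\dots,Y_m$ with $b(Y_i)=b$ and
$$\cfdhat(Y_1)\simeq\dots\simeq\cfdhat(Y_m),$$
whose rational kernels are pairwise distinct. If $b\geq2$, the homotopy equivalences can be chosen to preserve the $\Z/2$ gradings.
\end{theorem}

Thus no invariant of the $\Z/2$-graded module can replace the Euler characteristic so as to remove the hypothesis from Petkova's theorem. For $k=1$, we obtain manifolds whose immersed multicurves have no homologically essential component. For such manifolds the multicurve in the boundary torus need not determine the rational longitude.

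The proof has two steps. In Section \ref{sec:extra} we construct a manifold with torus boundary whose module has a $\Z$ grading that does not come from its first homology. We do not compute this module. Instead, we glue a fixed cobordism to manifolds whose immersed curves are very large sawtooth waves, and we show that the result is controlled by an elementary problem in $\R^6$. In Section \ref{sec:same} we use the extra grading to build an operation that sees an immersed curve only through windows of bounded width. Such an operation cannot tell in which direction a long segment is traversed, while the kernel can.

Although the kernel on homology can be lost, the kernel on fundamental groups never is.

\begin{theorem}\label{thm:pi1}
If $\cfdhat(Y_1)\simeq\cfdhat(Y_2)$, then the maps $\pi_1(F)\to\pi_1(Y_1)$ and $\pi_1(F)\to\pi_1(Y_2)$ have the same kernel.
\end{theorem}

The closest earlier results are those of Alishahi and Lipshitz, who showed that bordered Floer homology detects the existence of homologically essential compressing disks \cite{AL1}, and detects handlebodies and the mapping classes that extend over a compression body \cite{AL2}. We borrow from them the idea of applying a nonvanishing theorem to the double of $Y$.

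We leave two cases open. We do not know whether the equivalences in Theorem \ref{thm:main} can be made $\Z/2$-graded when $b=1$, or whether $L_\Q$ can be replaced by $L$ in Theorem \ref{thm:unique}.

\section{Background on bordered Floer homology}\label{sec:background}

We collect here the results that we use. All $3$-manifolds are compact, connected and oriented. We suppress the orientation reversal of $\zz$ in the definition of $\cfdhat$.

\subsection{Type $D$ structures and gluing}

The algebra $\az$ has a finite basis of strands diagrams. We describe a type $D$ structure $N$ by a directed graph. The vertices are generators of $N$, each lying in a single idempotent. There is an arrow $x\xrightarrow{a}y$, labeled by a basis element, for each term $a\otimes y$ of $\delta x$.

Let $W$ be a cobordism between two connected parametrized surfaces, with a framed arc joining them. An admissible Heegaard diagram for $W$ gives a type $\mathit{DA}$ bimodule $B=\cfdahat(W)$ with finitely many generators and finitely many nonzero operations \cite{LOTb}. We write
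$$(w;a_1,\dots,a_l)\xrightarrow{a}w'$$
if $a\otimes w'$ is a term of the operation with inputs $w,a_1,\dots,a_l$. The type $D$ structure $B\boxtimes N$ is generated by the pairs $w\otimes x$ with matching idempotents. Its differential has one term $w\otimes x\xrightarrow{a}w'\otimes x'$ for each choice of such an operation together with a path $x\xrightarrow{a_1}\cdots\xrightarrow{a_l}x'$ in $N$.

The pairing theorems \cite{LOT,LOTb} say that if $\cfdhat(Y)\simeq N$, then
$$\cfdhat(Y\cup W)\simeq B\boxtimes N\qquad\text{and}\qquad \cfhat(Y'\cup Y)\simeq\cfahat(Y')\boxtimes N.$$
Here $Y'$ is any bordered manifold with boundary $-F$, and $\cfahat(Y')$ is computed from an admissible diagram.

Let $\zz_1\#\zz_2$ be the connected sum of two circles at their basepoints. Its algebra contains $\mathcal A(\zz_1)\otimes\mathcal A(\zz_2)$. So two type $D$ structures $N_1$ and $N_2$ give a type $D$ structure $N_1\otimes N_2$ over it, with differential $\delta_1\otimes1+1\otimes\delta_2$. This construction respects homotopy equivalences. For a boundary connected sum we have
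$$\cfdhat(Y_1\bsum Y_2)\simeq\cfdhat(Y_1)\otimes\cfdhat(Y_2),$$
as one sees by summing two diagrams in the regions containing the basepoints, which the holomorphic curves do not cover. In the same way,
\begin{equation}\label{eq:s1s2}
\cfdhat\big(Y\#(S^1\times S^2)\big)\simeq\cfdhat(Y)\oplus\cfdhat(Y)[1]
\end{equation}
as $\Z/2$-graded type $D$ structures.

\subsection{Homological gradings}

The support of a strands diagram $a$ is a linear combination of the intervals of $\zz$ that do not contain the basepoint. The group $H_1(F)$ is the direct summand of the group of such combinations spanned by the chords joining matched points. Fix a projection onto this summand, and let $[a]\in H_1(F)$ be the image of the support of $a$. For a connected sum of circles we use a projection that extends those of the summands.

For $B=\cfdahat(W)$ there is a function $\kappa$ from the generators to $H_1(W)$ such that every operation $(w;a_1,\dots,a_l)\xrightarrow{a}w'$ satisfies
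\begin{equation}\label{eq:kappa}
\kappa(w')-\kappa(w)=[a]-\big([a_1]+\dots+[a_l]\big)\quad\text{in } H_1(W).
\end{equation}
Here classes on the two boundary components are mapped to $H_1(W)$ by inclusion. This is the $\mathrm{spin}^c$ component of the grading in \cite{LOTb}. It holds because each operation comes from a domain that meets the boundary of the diagram in the supports of $a$ and the $a_i$. A signed sum of such domains around a closed chain of generators is periodic. It therefore defines a class in $H_2(W,\bdy W)$, whose boundary vanishes in $H_1(W)$. A change of sign convention on either boundary component would not affect our arguments.

\begin{defn}
Let $\vartheta:H_1(F)\to\Z$ be a homomorphism. A type $D$ structure with a chosen set of generators is \emph{$\vartheta$-graded} if there is an integer-valued function $g$ on the generators with $g(y)-g(x)=\vartheta([a])$ for every arrow $x\xrightarrow{a}y$.
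\end{defn}

Equivalently, the sum $\sum\pm\vartheta([a])$ vanishes around every closed walk in the graph, where arrows traversed backwards count negatively. The usual gradings show that $\cfdhat(Y)$ is $\vartheta$-graded whenever $\vartheta$ vanishes on $L(Y)$.

\subsection{Immersed curves}\label{sec:curves}

Suppose that $F$ is a torus, and identify $H_1(F)$ with $\Z^2$, with coordinates $(\theta,h)$. Divide the plane into unit squares with vertices $\Z^2$. A homotopically nontrivial closed curve in $(\R^2\setminus\Z^2)/\Z^2$ can be homotoped so that it never leaves a square through the side by which it entered. This is done by cancelling crossings with the edges, so no new crossings are created.

The curve then determines a type $D$ structure $N$ \cite{HRW}. There is one generator for each crossing with an edge. Each arc across a square gives one arrow, whose direction and label depend only on the two sides that the arc joins. A lift of the curve to the plane gives a graph $\widetilde N$ covering the graph of $N$. For a generator $x$ of $\widetilde N$, let $\xi(x)\in\Z^2$ be the lower or left endpoint of the edge on which $x$ lies. The change in $\xi$ along an arrow is additive under multiplication of labels, so we may choose the projection defining $[a]$ to satisfy
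\begin{equation}\label{eq:xi}
\xi(y)-\xi(x)=[a]\qquad\text{for every arrow } x\xrightarrow{a}y\text{ of }\widetilde N.
\end{equation}

By \cite{HRW}, for a manifold $X$ with torus boundary, the ungraded homotopy type of $\cfdhat(X)$ is equivalent to a collection of such curves with local systems. If the local systems are trivial, then $\cfdhat(X)$ is homotopy equivalent to the direct sum of the structures just described. We use three further results of that paper.
\begin{enumerate}
\item Reparametrizing $\bdy X$ acts on the curves by the corresponding element of $\mathit{SL}_2(\Z)$.
\item The homology class of each curve lies in $L_\Q(X)$.
\item The curves can be oriented so that $\chi(\hfhat)$ of any Dehn filling is, up to sign, their algebraic intersection number with the filling slope. Each curve is counted with the dimension of its local system.
\end{enumerate}

The only explicit calculation that we need is the merge formula of Hanselman and Watson \cite[Proposition 6.4]{HW1}; see also \cite{HW2}. A curve that crosses each line $\theta=j$, $j\in\Z$, exactly once is determined by the integers $f(j)$ such that the crossing lies between heights $f(j)$ and $f(j)+1$. A solid torus with meridian of slope $q/p\neq\infty$ gives a line, for which $f(j)=\lfloor jq/p+\eta\rfloor$ with $\eta$ generic. Glue two such solid tori, with functions $f_1$ and $f_2$, to two boundary components of $P\times S^1$, where $P$ is a pair of pants and the fiber has the vertical slope. The formula says that the resulting curves have trivial local systems, and that each is given by a function $j\mapsto f_1(j)+f_2(j-j_0)$ for some $j_0\in\Z$.

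For $u,v\in\Z^2$, the \emph{zigzag with sides $u$ and $v$} is the bi-infinite polygonal path whose successive sides are $\dots,u,v,u,v,\dots$.

\begin{lemma}\label{lem:zigzag}
Let $u,v\in\Z^2$ be linearly independent, with $u$ primitive. There is a bordered manifold $X(u,v)$ with torus boundary and $b(X(u,v))=0$ whose curves have trivial local systems and lift to translates of the zigzag with sides $u$ and $v$. Its rational kernel is spanned by $u+v$.
\end{lemma}

\begin{proof}
After reparametrizing, we may assume that $u=(0,\epsilon)$ with $\epsilon=\pm1$, and that $v=(p,q)$ with $p>0$. Merge the solid tori with slopes $q/p$ and $\epsilon/p$. Neither meridian is the fiber, so the result has first Betti number one. Each of its curves is given by a function
$$j\mapsto\lfloor jq/p+\eta\rfloor+\epsilon\lfloor(j-j_0)/p\rfloor.$$
This is the function of a path that has slope $q/p$ and jumps vertically by $u$ whenever $\theta\in j_0-\frac12+p\Z$. Such a path is a translate of the zigzag. The last statement follows from (2).
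\end{proof}

\section{A rank inequality}\label{sec:rank}

This section contains the proofs of Theorems \ref{thm:finite} and \ref{thm:unique}. We start with a well-known consequence of the computation of twisted $\mathit{HF}^\infty$.

\begin{lemma}\label{lem:nonzero}
Every closed $3$-manifold $Q$ satisfies $\dim\hfhat(Q)\geq|\Tors H_1(Q)|$.
\end{lemma}

\begin{proof}
It suffices to show that $\hfhat(Q,\mathfrak s)\neq0$ for each torsion $\mathrm{spin}^c$ structure $\mathfrak s$. By \cite[Theorem 10.12]{OS}, the totally twisted group $\underline{\mathit{HF}}^\infty(Q,\mathfrak s)$ is $\F[U,U^{-1}]$, with $H^1(Q)$ acting trivially. Let $\mathcal O$ be the localization of $\F[H^1(Q)]$ at the augmentation ideal. Let $C^-$ be the totally twisted minus complex, tensored with $\mathcal O$. It is a finitely generated free $\Z$-graded complex over $\mathcal O[U]$, and $U^{-1}H_*(C^-)\neq0$.

Suppose that $\hfhat(Q,\mathfrak s)=0$. Then $C^-/U$ is a finite free complex over a local ring which is acyclic over the residue field, so it is acyclic. Hence $U$ is an automorphism of $H_*(C^-)$. As this module is bounded above in degree, it is zero, which is a contradiction.
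\end{proof}

Identify $\Lambda^{2k}H_1(F)$ with $\Z$.

\begin{lemma}\label{lem:handlebody}
For every bordered manifold $Y$ and every handlebody $H$ with boundary $-F$,
$$\dim\hfhat(Y\cup H)\geq|\omega(Y)\wedge\omega(H)|.$$
\end{lemma}

\begin{proof}
We may assume that the right side is nonzero. Then $A=H_1(F)/(L(Y)+L(H))$ is finite, and the right side is $|A|\cdot|\Tors H_1(Y,\bdy Y)|$. Since $H_1(Y\cup H)=H_1(Y)/i_*L(H)$, there is an exact sequence
$$0\to A\to H_1(Y\cup H)\to H_1(Y,\bdy Y)\to0.$$
So the right side equals $|\Tors H_1(Y\cup H)|$, and Lemma \ref{lem:nonzero} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Give $H_1(F;\R)$ the inner product for which a symplectic basis of $H_1(F)$ is orthonormal, and let $J$ be the associated complex structure. Every primitive Lagrangian sublattice $K\subset H_1(F)$ is the kernel for some handlebody. Let $\omega_K$ be a generator of $\Lambda^kK$. The lattice $JK$ is again primitive and Lagrangian, and it is the orthogonal complement of $K$. Hence $\omega_{JK}$ is the Hodge dual of $\pm\omega_K$, and
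$$|\omega\wedge\omega_{JK}|=|\langle\omega,\omega_K\rangle|\qquad\text{for all }\omega\in\Lambda^kH_1(F;\R).$$

Let $V$ be the real span of all the $\omega_K$. Choose $K_1,\dots,K_d$ so that the $\omega_{K_j}$ span $V$, and choose handlebodies $H_j$ with kernels $JK_j$. Then $\max_j|\omega\wedge\omega(H_j)|$ is a norm on $V$. The class $\omega(Y)$ lies in $V$, because the saturation $\bar L$ of $L(Y)$ is a primitive Lagrangian. By Lemma \ref{lem:handlebody} and the pairing theorem,
$$|\omega(Y)\wedge\omega(H_j)|\leq\dim\hfhat(Y\cup H_j)\leq r\cdot\dim\cfahat(H_j).$$
This proves the inequality.

For a given $N$ there are thus finitely many possibilities for $\omega(Y)$. Each of them determines $\bar L$ and bounds the index of $L(Y)$ in $\bar L$.
\end{proof}

We will repeatedly attach $2$-handles along prescribed homology classes. Suppose that $c_1,\dots,c_j$ is a basis of a primitive isotropic sublattice $I\subset H_1(F)$. The mapping class group surjects onto the symplectic group, so the $c_i$ are represented by disjoint simple closed curves with connected complement. Attaching $2$-handles to $F\times[0,1]$ along these curves gives a cobordism $W$ with $H_1(W)=H_1(F)/I$. The first homology of its outgoing boundary is the subgroup $I^\perp/I$, where $\perp$ refers to the intersection form.

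\begin{proof}[Proof of Theorem \ref{thm:unique}]
Suppose first that $k=1$. Some filling of $Y_1$ is a rational homology sphere. By property (3) of Section \ref{sec:curves}, one of the curves of $Y_1$ has nonzero homology class. The two manifolds have the same curves, so by property (2) this class spans both rational kernels.

Now let $k>1$, and suppose that $L_1=L_\Q(Y_1)$ and $L_2=L_\Q(Y_2)$ are different. Choose a rational Lagrangian $K$ transverse to both. Then $L_2=\{x+Tx\mid x\in L_1\}$ for a nonzero linear map $T:L_1\to K$. The bilinear form $x\cdot Tx'$ on $L_1$ is symmetric, because $L_2$ is Lagrangian. It is also nonzero, so there is an $x\in L_1$ with $x\cdot Tx\neq0$.

Let $I=\{y\in K\mid x\cdot y=0\}$. Attach $k-1$ two-handles to each $Y_j$ along the same curves, chosen to span $I$. The resulting manifolds $Y_j'$ have torus boundary, and $\cfdhat(Y_1')\simeq\cfdhat(Y_2')$. The space $H_1(Y_1';\Q)=H_1(F;\Q)/(L_1+I)$ is one-dimensional, so $b(Y_1')=0$. The classes $x$ and $x+Tx$ lie in $I^\perp$, and their images lie in $L_\Q(Y_1')$ and $L_\Q(Y_2')$ respectively. They have nonzero intersection number, which contradicts the case $k=1$.
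\end{proof}

\section{An extra $\Z$ grading}\label{sec:extra}

The goal of this section is the following construction.

\begin{proposition}\label{prop:extra}
There is a bordered manifold $Y_0$ with torus boundary such that $b(Y_0)=1$, the rational kernel of $Y_0$ is spanned by $(1,0)$, and $\cfdhat(Y_0)$ is homotopy equivalent to a finitely generated $\theta$-graded type $D$ structure.
\end{proposition}

Note that $\theta$ does not vanish on the kernel. The grading that comes from the homology of $Y_0$ is the $h$ grading.

We first treat the problem in $\R^6$ to which we will reduce the proposition. Write $\{\theta\}$ for the fractional part of $\theta$. Let
$$S=\big\{(\theta,h)\in\R\times[0,1]\ \big|\ h=\{\theta\}\text{ or }\theta\in\Z\big\}$$
be the sawtooth wave with its vertical jumps filled in, and let $S^*$ be its reflection under $\theta\mapsto-\theta$. On $\R^6$, with coordinates $(\theta_1,h_1;\theta_2,h_2;\theta_3,h_3)$ and the supremum norm, define
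$$\Theta=\theta_1-\theta_2,\qquad\psi_1=h_1+h_2+h_3,\qquad\psi_2=20\,\Theta+\theta_1-\theta_3.$$

\begin{lemma}\label{lem:saw}
Let $p_0,p_1,\dots$ be points of $S\times S^*\times S$ such that
$$\|p_{j+1}-p_j\|\leq0.01\qquad\text{and}\qquad|\psi_i(p_j)-\psi_i(p_0)|\leq0.01$$
for all $j$ and for $i=1,2$. Then the sequence $\Theta(p_j)$ is bounded.
\end{lemma}

\begin{proof}
Consider a point of $S\times S^*\times S$ at which $c=\{\Theta\}$ is nonzero. If neither $\theta_1$ nor $\theta_2$ is an integer, then $h_1+h_2=\{\theta_1\}+\{-\theta_2\}$. If one of them is an integer, then the other is not, and the height paired with the other equals $c$. It follows that $c\leq h_1+h_2\leq c+1$ in all cases, and that
$$h_1+h_2=\begin{cases}c&\text{if }0<\{\theta_1\}<c,\\ c+1&\text{if }c<\{\theta_1\}<1.\end{cases}$$

Suppose that $\psi_1(p_0)\leq1.5$, and put $D=[0.6,0.8]$. At a point with $\{\Theta\}\in D$, the condition $\{\theta_1\}>0.8$ gives $\psi_1\geq1.6$, and the condition $\{\theta_3\}>0.95$ gives $\psi_1>1.55$. Neither can hold at a point $p_j$.

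Suppose instead that $\psi_1(p_0)>1.5$, and put $D=[0.2,0.4]$. At a point with $\{\Theta\}\in D$, the condition $0<\{\theta_1\}<0.2$ gives $\psi_1\leq1.4$, and the condition $0<\{\theta_3\}<0.05$ gives $\psi_1<1.45$. Again, neither can hold at a point $p_j$.

In both cases $D$ has length $0.2$. As long as $\{\Theta(p_j)\}\in D$, each of $\theta_1$ and $\theta_3$ avoids all integer translates of a fixed open interval of length $0.05$.

If $\Theta(p_j)$ is unbounded, then it crosses an integer translate of $D$. Its steps have size at most $0.02$. So there are consecutive points $p_j,\dots,p_l$ at which $\Theta$ lies in this translate, with $|\Theta(p_l)-\Theta(p_j)|\geq0.16$. Along these points $\theta_1$ and $\theta_3$ cannot jump over the forbidden intervals, so each changes by less than $1$. Therefore
$$|\psi_2(p_l)-\psi_2(p_j)|>20\cdot0.16-2>0.02,$$
contrary to the hypothesis.
\end{proof}

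\begin{remark}
The lemma is an elementary instance of a phenomenon known from Novikov's problem on plane sections of triply periodic surfaces, where unbounded sections are confined to strips \cite{Zor,Dyn}. That phenomenon suggested the construction, but we use none of those results.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:extra}]
Let $F_3$ be the connected sum of three tori, so that $H_1(F_3)=\Z^6$. Put
$$c_1=(1,0;1,0;1,0),\qquad c_2=(0,21;0,-20;0,-1),\qquad\ell=(1,0;0,0;21,0).$$
Intersection with $c_i$ is the functional $\pm\psi_i$. The classes $c_1$ and $c_2$ span a primitive isotropic sublattice. Let $W$ be the cobordism from $F_3$ to a torus obtained by attaching $2$-handles along them.

The functionals $\psi_1$, $\psi_2$ and $\Theta$ vanish on $c_1$ and $c_2$, so they are defined on $H_1(W)$. The first two vanish on the outgoing boundary. Since $\psi_1(\ell)=\psi_2(\ell)=0$ and $\Theta(\ell)=1$, we can parametrize the outgoing boundary so that $\ell$ becomes $(1,0)$ and $\Theta$ restricts to $\theta$. Fix a bimodule $B=\cfdahat(W)$ and a function $\kappa$ as in \eqref{eq:kappa}. All of these choices are made before the following integer $n$ is chosen.

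For $n\geq2$, let
$$X_n=X\big((1,-n),(n-1,n)\big),\qquad X_n^*=X\big((-1,-n),(1-n,n)\big),$$
and let $Y_0=(X_n\bsum X_n^*\bsum X_n)\cup W$. Each of the three summands has rational kernel spanned by $(1,0)$. So the rational first homology of their sum is $\Q^3$, with coordinates $h_1,h_2,h_3$. In this space $c_1$ and $\ell$ vanish, while $c_2$ does not. Hence $b_1(Y_0)=2$, so $b(Y_0)=1$, and the rational kernel of $Y_0$ is spanned by $\ell$.

By Lemma \ref{lem:zigzag} and the pairing theorem, $\cfdhat(Y_0)$ is homotopy equivalent to a finite direct sum of structures $B\boxtimes N$. Here $N=N_1\otimes N_2\otimes N_3$ and each $N_i$ comes from a single zigzag. We show that $B\boxtimes N$ is $\theta$-graded once $n$ is large.

The graph of $N$ is covered by that of $\widetilde N=\widetilde N_1\otimes\widetilde N_2\otimes\widetilde N_3$. Each generator $x$ of $\widetilde N$ has a position $\xi(x)\in\Z^6$, and these positions satisfy \eqref{eq:xi}. The zigzags for $X_n$ and $X_n^*$ lie within distance $1$ of translates of $nS$ and $nS^*$. So there is a vector $e\in\R^6$ such that every $\xi(x)-e$ is within distance $2$ of $n(S\times S^*\times S)$.

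Take a closed walk in the graph of $B\boxtimes N$, and let $\sigma=\sum\pm\theta([a])$ be the sum over its arrows. Each of these arrows arises from at least one pair consisting of an operation of $B$ and a path in $N$. Choose such a pair for each arrow. Now repeat the walk indefinitely, and lift the chosen paths to $\widetilde N$. This gives an infinite sequence $w_j\otimes x_j$, where $w_j$ is a generator of $B$ and $x_j$ is a generator of $\widetilde N$.

By \eqref{eq:kappa} and \eqref{eq:xi}, traversing an arrow labeled $a$ changes
$$\kappa(w_j)+\xi(x_j)\in H_1(W)$$
by $\pm[a]$, which is a class on the outgoing boundary. Consequently $\psi_1$ and $\psi_2$ are constant on these elements, and $\Theta$ increases by $\sigma$ each time the walk is completed. The bimodule $B$ has finitely many generators and operations. So there is a constant $C_1$, independent of $n$ and of the walk, such that
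$$\|\xi(x_{j+1})-\xi(x_j)\|\leq C_1\qquad\text{and}\qquad|\psi_i(\xi(x_j))-\psi_i(\xi(x_0))|\leq C_1.$$

Choose $p_j\in S\times S^*\times S$ within distance $2/n$ of $(\xi(x_j)-e)/n$. If $n$ is larger than a constant depending only on $C_1$, then the $p_j$ satisfy the hypotheses of Lemma \ref{lem:saw}. Thus $\Theta(\xi(x_j))$ is bounded, and so $\sigma=0$. This holds for every closed walk in every summand, which proves the proposition.
\end{proof}

\section{Manifolds with the same module}\label{sec:same}

We now deduce Theorem \ref{thm:main}. Fix $Y_0$ as in Proposition \ref{prop:extra}. Let $M\simeq\cfdhat(Y_0)$ be $\theta$-graded, with grading function $g$.

On the connected sum of two tori, use coordinates $(\theta_1,h_1;\theta_2,h_2)$. Let $W'$ be the cobordism to a torus given by a $2$-handle attached along $c=(0,1;0,-1)$. The functional $\psi=\theta_2-\theta_1$ is defined on $H_1(W')$ and vanishes on the outgoing boundary. We parametrize this boundary by the coordinates $(\theta_1,h_1+h_2)$.

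For a bordered manifold $X$ with torus boundary and $b(X)=0$, put
$$Y_X=(Y_0\bsum X)\cup W'.$$
The class $c$ is rationally nonzero in $Y_0\bsum X$, so $b(Y_X)=1$. If $L_\Q(X)$ is spanned by $(p,q)$, then $(p,0;p,q)$ is rationally zero in $Y_0\bsum X$. It follows that
\begin{equation}\label{eq:kernels}
L_\Q(Y_X)=L_\Q(X)\subset\Q^2.
\end{equation}
Fix $B'=\cfdahat(W')$, with a function $\kappa$ as in \eqref{eq:kappa}, and define
$$\Phi(N)=B'\boxtimes(M\otimes N).$$
The operation $\Phi$ respects direct sums. If $\cfdhat(X)\simeq N$, then $\cfdhat(Y_X)\simeq\Phi(N)$.

For positive integers $s$ and $t$, let $N_{s,t}$ be the type $D$ structure of the following curve. It runs to the right across $s$ vertical edges and then goes up across one horizontal edge. It then runs to the left across $t$ vertical edges, goes up across one horizontal edge, and repeats. Its homology class is $(s-t,2)$. We call the generators on horizontal edges \emph{turns}.

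\begin{lemma}\label{lem:window}
There is an integer $R$ such that, for $s,t>2R+1$ with $s\neq t$, the isomorphism type of $\Phi(N_{s,t})$ depends only on $s+t$.
\end{lemma}

\begin{proof}
Let $\widetilde N$ be the infinite chain covering $N_{s,t}$, and write $\theta(x)$ for the first coordinate of $\xi(x)$. Since $B'$ has finitely many operations, $\Phi(\widetilde N)$ is defined, and $\Phi(N_{s,t})$ is its quotient by the group of deck translations. To a generator $w\otimes y\otimes x$ of $\Phi(\widetilde N)$, with $w\in B'$, $y\in M$ and $x\in\widetilde N$, assign the integer
$$j=\psi(\kappa(w))+\theta(x)-g(y).$$

Along a path in $M\otimes\widetilde N$ with labels $a_1,\dots,a_l$, the quantity $\theta(x)-g(y)$ changes by $\psi([a_1]+\dots+[a_l])$. This is where the extra grading on $M$ is used. By \eqref{eq:kappa}, an operation with these inputs changes $\psi(\kappa(w))$ by the opposite amount. So every term of the differential preserves $j$, and $\Phi(\widetilde N)$ splits into summands $\Phi_j$. A generator of the deck group carries $\Phi_j$ to $\Phi_{j+s-t}$. Hence
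$$\Phi(N_{s,t})\cong\bigoplus_{j\in\Z/(s-t)}\Phi_j.$$

The functions $\psi\circ\kappa$ and $g$ are bounded, and so is the number of inputs of an operation of $B'$. Also $\theta$ changes by at most $1$ along each arrow of $\widetilde N$. So there is an $R$, independent of $s$ and $t$, with the following property. Every generator $x$ of $\widetilde N$ that occurs in a generator of $\Phi_j$, or on a path contributing to its differential, satisfies $|\theta(x)-j|\leq R$.

Consider the subgraph of $\widetilde N$ spanned by all $x$ with $|\theta(x)-j|\leq R$. Then $\Phi_j$ is a direct sum of pieces $\Phi(A,j)$, one for each connected component $A$ of this subgraph. The isomorphism type of $\Phi(A,j)$ depends only on the labeled graph $A$ and the function $\theta-j$ on it. Thus $\Phi(N_{s,t})$ is the sum of the $\Phi(A,j)$ over all pairs $(A,j)$ modulo deck translations.

We count these pairs. As $s,t>2R+1$, no component $A$ contains two turns. There are two turns modulo deck translations, and each lies in $A$ for exactly $2R+1$ pairs $(A,j)$. The runs on both sides of the turn are too long to fit in the window, so the types of these pairs do not depend on $s$ or $t$.

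Every other component is a segment of a run, with one generator for each of the $2R+1$ values of $\theta-j$. All such pairs have the same type. Indeed, the arrow given by a horizontal arc does not depend on the direction in which the curve traverses it. A run of length $s$ contains $s-2R-1$ of these segments, and a run of length $t$ contains $t-2R-1$. Their total number depends only on $s+t$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with $k=b=1$. Choose an odd integer $d\geq4R+5$, and let
$$X=X\big((d,2),(-d-2m-2,0)\big).$$
Consider one of the zigzags of $X$. Its horizontal sides cross no line $h\in\Z$. Each of its other sides crosses two such lines, at points whose $\theta$ coordinates differ by $d/2$. Between consecutive crossings the curve stays in a horizontal strip of height one, where it can be straightened. So its type $D$ structure is $N_{s,t}$, with
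$$s=(d\pm1)/2>2R+1\qquad\text{and}\qquad t=s+2m+2.$$

For $1\leq i\leq m$, let $X_i$ be obtained from $X$ by reparametrizing the boundary by the shear $(\theta,h)\mapsto(\theta+ih,h)$. This replaces each summand $N_{s,t}$ by $N_{s+i,t-i}$, and we have $2R+1<s+i<t-i$. Put $Y_i=Y_{X_i}$. By Lemma \ref{lem:window},
$$\cfdhat(Y_i)\simeq\bigoplus\Phi(N_{s+i,t-i})\cong\bigoplus\Phi(N_{s,t}),$$
where the sums are over the curves of $X$. The right side does not depend on $i$. On the other hand, \eqref{eq:kernels} shows that $L_\Q(Y_i)$ is spanned by $(i-m-1,1)$. These lines are pairwise distinct.

For $k>1$, take the boundary connected sum of each $Y_i$ with one fixed handlebody of genus $k-1$. Then glue on one fixed mapping cylinder to obtain the required circle $\zz$. Both operations preserve $b$, the homotopy equivalences, and the distinctness of the kernels.

For $b\geq2$, take in addition the connected sum with $b-1$ copies of $S^1\times S^2$. This does not change the kernels. By \eqref{eq:s1s2}, it remains to show that if $N$ and $N'$ are $\Z/2$-graded and $N\simeq N'$, then $N\oplus N[1]$ and $N'\oplus N'[1]$ are homotopy equivalent as graded structures. Write an ungraded morphism as the sum $f=f_0+f_1$ of its even and odd parts, and set
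$$f^{\mathrm{ev}}=\begin{pmatrix}f_0&f_1\\ f_1&f_0\end{pmatrix},\qquad f^{\mathrm{odd}}=\begin{pmatrix}f_1&f_0\\ f_0&f_1\end{pmatrix}.$$
These are respectively an even and an odd morphism between the doubled structures. The assignment $f\mapsto f^{\mathrm{ev}}$ preserves sums, identities and compositions. Moreover, $\bdy(f^{\mathrm{ev}})=(\bdy f)^{\mathrm{odd}}$ and $\bdy(f^{\mathrm{odd}})=(\bdy f)^{\mathrm{ev}}$. So $f\mapsto f^{\mathrm{ev}}$ takes ungraded homotopy equivalences to graded ones.
\end{proof}

\begin{remark}
For $k=1$ and $m\geq2$, the homology class of every curve of $Y_1$ lies in two different rational kernels, by property (2) of Section \ref{sec:curves}. So all of these curves are null-homologous in the boundary torus.
\end{remark}

\section{The kernel on fundamental groups}\label{sec:pi1}

Finally, we prove Theorem \ref{thm:pi1}. We use the following results of Juh\'asz on sutured Floer homology. An irreducible balanced sutured manifold has nonzero $\sfh$ if and only if it is taut \cite[Proposition 9.18]{Ju1}, \cite[Theorem 1.4]{Ju2}. Taking the connected sum with a closed manifold $Q$ tensors $\sfh$ with $\hfhat(Q)$. Removing a ball and placing one suture on the new boundary sphere tensors it with $\F^2$ \cite[Section 9]{Ju1}.

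\begin{lemma}\label{lem:suture}
Let $E$ be a $3$-manifold whose boundary is a torus with two parallel essential sutures. Then $\sfh(E)=0$ if and only if the sutures are null-homotopic in $E$.
\end{lemma}

\begin{proof}
Write $E=E'\#Q$, with $E'$ irreducible and $Q$ closed. Since $\hfhat(Q)\neq0$ by Lemma \ref{lem:nonzero}, we have $\sfh(E)=0$ exactly when $E'$ is not taut. The surfaces $R_\pm$ are annuli, so they minimize the Thurston norm. Thus $E'$ fails to be taut exactly when they are compressible. By Dehn's lemma, this happens if and only if the sutures are trivial in $\pi_1(E')$, which is a free factor of $\pi_1(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi1}]
Let $G_j$ be the kernel of $\pi_1(F)\to\pi_1(Y_j)$. By symmetry, it suffices to show that $G_2\subset G_1$. Suppose not. The loop theorem \cite[Theorem 4.2]{Hem}, applied to the normal subgroup $G_1$, gives a simple closed curve $c\subset F$ that bounds an embedded disk in $Y_2$ and is not null-homotopic in $Y_1$.

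Push $c$ into the interior of $-Y_1$, and let $Z$ be the complement of a tubular neighborhood of the resulting knot. Put two sutures on the new torus, parallel to the framing given by $F$. Let $E_j=Z\cup_FY_j$.

We regard $Z$ as a bordered sutured manifold, with $F$ as its bordered boundary. By Zarev's pairing theorem \cite{Zar}, the homology of $\widehat{\mathit{BSA}}(Z)\boxtimes\cfdhat(Y_j)$ is the sutured Floer homology of $E_j$ with a ball removed, which is $\sfh(E_j)\otimes\F^2$. Hence $\dim\sfh(E_1)=\dim\sfh(E_2)$.

In each $E_j$, the sutures are freely homotopic to $c$. They are therefore null-homotopic in $E_2$. On the other hand, $E_1$ is contained in the double of $Y_1$, which retracts onto $Y_1$. So the sutures are not null-homotopic in $E_1$. By Lemma \ref{lem:suture}, $\sfh(E_2)=0$ and $\sfh(E_1)\neq0$, a contradiction.
\end{proof}

\end{document}
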